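\documentclass[11pt,a4paper,oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oo}{\mathfrak o}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of the improved center transversal theorem]{A short proof of the center transversal theorem with an improved Rado depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blagojevi\'c, Karasev and Magazinov proved that any $m$ measures on $\R^N$ have a projection onto an $n$-dimensional subspace, $n\ge2$, in which one point has depth at least $\frac1{n+1}+\frac1{3(n+1)^3}$ for all $m$ marginals. They assume $N\ge 2m+n-1$, or $N\ge 3m+n-1$ when $n+1$ is a power of $2$.

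We give a short self-contained proof in the same dimensions. It treats arbitrary measures directly, and needs neither the structural lemma of Magazinov and P\'or nor the cohomology of symmetric groups. It also gives the larger depth $\frac{2}{2n+1}$.
\end{abstract}

\maketitle

\section{Introduction}

We first recall the two notions that enter the statements. All measures are Borel probability measures.

\begin{definition}
For a measure $\mu$ on a Euclidean space, the {\bf depth} $\depth_\mu(x)$ of a point $x$ is the infimum of $\mu(H)$ over the closed half-spaces $H$ containing $x$.
\end{definition}

\begin{definition}
For a measure $\mu$ on $\R^N$ and a linear subspace $\Gamma\subseteq\R^N$, the {\bf marginal} $\Gamma_*\mu$ is the image of $\mu$ under the orthogonal projection $\pi_\Gamma\colon\R^N\to\Gamma$.
\end{definition}

By Rado's theorem \cite{Ra46}, every measure on $\R^n$ has a point of depth at least $\frac1{n+1}$. Dol'nikov \cite{Dol92} and \v{Z}ivaljevi\'c and Vre\'cica \cite{ZV90} extended this to several measures.

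\begin{theorem}[Center transversal theorem]\label{th:ctt}
If $N\ge m+n-1$, then for any measures $\mu_1,\dots,\mu_m$ on $\R^N$ there are an $n$-dimensional linear subspace $\Gamma$ and a point $x\in\Gamma$ of depth at least $\frac1{n+1}$ for each $\Gamma_*\mu_i$.
\end{theorem}

Bukh, Matou\v{s}ek and Nivasch \cite{BMN10} conjectured that a good choice of $\Gamma$ beats Rado's constant when there are dimensions to spare. For one measure and $N=n+1\ge3$, Magazinov and P\'or \cite{MP18} reached the depth $\frac1{n+1}+\frac1{3(n+1)^3}$. Blagojevi\'c, Karasev and Magazinov \cite[Thm.\,1.6]{BKM18} obtained that depth for $m$ measures under the hypotheses of the next theorem. Since
\[
\frac{2}{2n+1}=\frac1{n+1}+\frac1{(n+1)(2n+1)}>\frac1{n+1}+\frac1{3(n+1)^3},
\]
the statement we prove contains theirs.

\begin{theorem}[Center transversal theorem with an improved Rado depth]\label{th:main}
Let $m\ge1$ and $n\ge2$. Assume that
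\begin{itemize}
\item $N\ge 2m+n-1$ if $n+1$ is not a power of $2$, and
\item $N\ge 3m+n-1$ if $n+1$ is a power of $2$.
\end{itemize}
Then for any measures $\mu_1,\dots,\mu_m$ on $\R^N$ there are an $n$-dimensional linear subspace $\Gamma$ and a point $x\in\Gamma$ such that
\[
\depth_{\Gamma_*\mu_i}(x)\ge\frac{2}{2n+1}\qquad\text{for } i=1,\dots,m.
\]
\end{theorem}

The proof in \cite{BKM18} smooths the measures and constructs a continuous center for each marginal. It then quotes the Structural Lemma of \cite{MP18}, whose proof takes several sections of that paper, to attach a simplex to each marginal of small depth. Such simplices are obstructed using the cohomology of symmetric groups and Schubert calculus. The later extension to mass assignments \cite{AC24} rests on the same constructions.

Our proof is shorter for three reasons.
\begin{enumerate}
\item We search for $\Gamma$ and $x$ together, in the Grassmannian of $n$-dimensional spaces of affine functions. No center has to be chosen, and so no smoothing is needed.
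\item An exchange argument of a few lines (Lemma~\ref{lem:classes}) and a partition of unity replace the Structural Lemma.
\item One transfer formula (Lemma~\ref{lem:transfer}) gives the obstruction for all $n$. Its non-vanishing on the Grassmannian is a count of degrees.
\end{enumerate}
Only textbook facts on convexity and Stiefel--Whitney classes are assumed.

Several ideas come from the earlier work. The simplex attached to a measure of small depth is due to Magazinov and P\'or. The cones $B_j$ below and the estimate of their measure appear in \cite{MP18}, and Lemma~\ref{lem:classes} is a relative of the Bijection Lemma there. The obstruction classes $w_n$ and $w_1w_n$ and the covering argument are those of \cite{BKM18}. Both papers use the sum of two vertices of the simplex as a nowhere zero section, in an argument that \cite{MP18} credits to Karasev. Transfer arguments away from prime powers go back to \"Ozaydin \cite{Oz87}, and the binomial coefficients play the same role in \cite{BZ14}. Passing to homogeneous coordinates is a standard device; for center transversals compare \cite{KM14}.

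\section{Light functions of a measure}

Fix $n\ge2$ and a measure $\mu$ on $\R^N$, where $N\ge n$. Put $\theta=\frac1{2n+1}$, so that
\begin{equation}\label{eq:theta}
1-2n\theta=\theta=(2n+2)\theta-1 .
\end{equation}
Let $A$ be the $(N+1)$-dimensional space of affine functions $\R^N\to\R$, with any scalar product. Let $G$ be the Grassmannian of $n$-dimensional linear subspaces of $A$, and let $\gamma$ be its tautological bundle. For $f\in A$ write $H_f=\{y\in\R^N: f(y)\ge0\}$.

\begin{definition}
A function $f\in A$ is {\bf light} if $\mu(H_f)<2\theta$. For $V\in G$, the set of light functions in $V$ is denoted by $L(V)$.
\end{definition}

Lightness is an open condition. Indeed, if $f_k\to f$, then each point outside $H_f$ is outside $H_{f_k}$ for large $k$, so $\limsup\mu(H_{f_k})\le\mu(H_f)$ by Fatou's lemma.

\begin{lemma}\label{lem:deep}
If $L(V)=\emptyset$, then there are an $n$-dimensional linear subspace $\Gamma\subseteq\R^N$ and a point $x\in\Gamma$, depending only on $V$, with $\depth_{\Gamma_*\mu}(x)\ge2\theta$.
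\end{lemma}

\begin{proof}
The constant $-1$ is light, so $V$ contains no nonzero constant. Hence taking gradients maps $V$ isomorphically onto a subspace $\Gamma\subseteq\R^N$. The value $f(0)$ depends linearly on the gradient of $f\in V$, so there is a unique $x\in\Gamma$ with
\[
V=\{\,y\mapsto\langle y-x,u\rangle \;:\; u\in\Gamma\,\}.
\]
If a closed half-space $H\subset\Gamma$ contains $x$, then $\pi_\Gamma^{-1}(H)$ contains $H_f$ for some $f\in V$. Thus $\Gamma_*\mu(H)\ge2\theta$.
\end{proof}

It remains to understand those $V$ that contain light functions. The basic observation is that
\begin{equation}\label{eq:cover}
0\in\conv\{f_0,\dots,f_k\}\quad\Longrightarrow\quad H_{f_0}\cup\dots\cup H_{f_k}=\R^N .
\end{equation}
Since $2n\theta<1$, it follows that $0$ is not a convex combination of $n$ or fewer light functions.

\begin{definition}
A {\bf light simplex} in $V\in G$ is a set of $n+1$ elements of $L(V)$ whose convex hull contains $0$.
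\end{definition}

By the observation and Carath\'eodory's theorem, a light simplex is the vertex set of an $n$-simplex that has $0$ in its interior. Also by Carath\'eodory's theorem, $V$ contains a light simplex whenever $0\in\conv L(V)$.

\begin{lemma}\label{lem:classes}
If $V$ contains a light simplex, then $L(V)$ has a unique partition into $n+1$ classes such that the light simplices are exactly the sets with one element from each class.
\end{lemma}

\begin{proof}
Every light simplex $\{f_0,\dots,f_n\}$ in $V$ has two properties.
\begin{enumerate}
\item[(a)] Any $g\in L(V)$ can replace some $f_j$ so that the result is a light simplex. Indeed, the cones over the facets cover $V$, so for some $j$ the vector $-g$ is a nonnegative combination of the $f_i$ with $i\ne j$.
\item[(b)] For $i\neq j$ we have $\mu(H_{f_i}\cap H_{f_j})\le\sum_k\mu(H_{f_k})-1<\theta$, by \eqref{eq:cover} and \eqref{eq:theta}.
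\end{enumerate}
Now fix one light simplex $\{f_0,\dots,f_n\}$ and put
\[
B_j=\R^N\setminus\bigcup_{i\ne j}H_{f_i},\qquad C_j=\{g\in L(V): H_g\supseteq B_j\}.
\]
By \eqref{eq:cover} the sets $B_j$ are pairwise disjoint and $f_j\in C_j$. By \eqref{eq:theta} we have $\mu(B_j)>\theta$. Every $g\in L(V)$ lies in some $C_j$, by (a) and \eqref{eq:cover}. It lies in only one, because $\mu(H_g)<2\theta$. So the $C_j$ partition $L(V)$.

By (b), no light simplex has two elements in one class, so each light simplex has exactly one element in every class. Hence in (a) the function $g$ always replaces the element of its own class. Replacing one element at a time, we see that every set with one element from each class is a light simplex.

The partition is unique, since two distinct functions lie in different classes exactly when they belong to a common light simplex.
\end{proof}

Next we let $V$ vary.

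\begin{definition}
A {\bf field of simplices} in a real vector bundle of rank $n$ assigns to each point $b$ of the base an $n$-simplex $\Delta(b)$ in the fiber, with $0$ in its interior. We require that locally the vertices are given by $n+1$ continuous sections. They need not have a global continuous numbering.
\end{definition}

\begin{lemma}\label{lem:YZ}
The set $U=\{V\in G: L(V)\ne\emptyset\}$ is the union of two open subsets $Y,Z\subseteq G$ such that $\gamma|_Y$ has a nowhere zero section and $\gamma|_Z$ has a field of simplices.
\end{lemma}

\begin{proof}
If $f\in L(V_0)$, then the orthogonal projection of $f$ to $V$ is light for all $V$ near $V_0$. So $U$ is open, and a partition of unity gives a continuous section $s$ of $\gamma|_U$ with $s(V)\in\conv L(V)$. Put
\[
Y=\{V\in U: s(V)\ne0\},\qquad Z=\{V\in U: V\text{ contains a light simplex}\}.
\]
If $s(V)=0$ then $V\in Z$, so $U=Y\cup Z$. The set $Y$ is open and carries the required section.

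If $n+1$ continuous local sections of $\gamma$ form a light simplex at $V_0$, they do so near $V_0$, because $0$ is an interior point of the simplex. Hence $Z$ is open, and it is covered by open sets $O_\alpha$ on which we have continuously varying light simplices $S_\alpha(V)$. If an element of $S_\alpha$ and an element of $S_\beta$ are in the same class at $V_0$, they stay in the same class near $V_0$. Indeed, replacing the first by the second in $S_\alpha$ gives a light simplex at $V_0$, and therefore near $V_0$.

Take a locally finite partition of unity $(\rho_\alpha)$ on $Z$ subordinate to $(O_\alpha)$. For each class $C$ of $L(V)$, let $f_{\alpha,C}(V)$ be the element of $S_\alpha(V)$ in $C$, and put
\[
v_C=\sum_\alpha\rho_\alpha(V)\,f_{\alpha,C}(V)\in\conv C .
\]
By the previous paragraph, these $n+1$ vectors are locally given by continuous sections.

It remains to check that $0$ is an interior point of their convex hull $\Delta(V)$. If not, some nonzero linear form $\ell$ on $V$ is nonnegative on every $v_C$. Then each class has an element on which $\ell\ge0$. By Lemma~\ref{lem:classes} these elements form a light simplex. Its convex hull has $0$ in its interior, a contradiction.
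\end{proof}

\section{Fields of simplices in a vector bundle}

We use singular cohomology with coefficients in $\F_2$. Recall from \cite{MS74} that the top Stiefel--Whitney class of a bundle vanishes if the bundle has a nowhere zero section, and that $w_1$ is the class of the orientation double cover.

A finite covering $q\colon\widetilde Z\to Z$ has a transfer $\tr\colon H^*(\widetilde Z)\to H^*(Z)$; see \cite[Sec.\,3.G]{Hat02}. For a cochain $z$, the value of $\tr z$ on a singular simplex is the sum of the values of $z$ on its lifts. Directly from this definition, $\tr(1)$ is the number of sheets modulo $2$, and
\begin{equation}\label{eq:projection}
\tr(z)\cdot w=\tr(z\cdot q^*w)\qquad\text{for } z\in H^*(\widetilde Z),\ w\in H^*(Z).
\end{equation}

The next lemma takes the place of \cite[Lemmas 3.3 and 3.4]{BKM18}.

\begin{lemma}\label{lem:transfer}
Let $\xi$ be a real vector bundle of rank $n\ge2$ over a manifold $Z$, with a field of simplices $\Delta$. Then $w_1(\xi)w_n(\xi)=0$. If $n+1$ is not a power of $2$, then $w_n(\xi)=0$.
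\end{lemma}

\begin{proof}
For $1\le k\le n$, the pairs $(b,F)$, where $F$ is a face of $\Delta(b)$ with $k$ vertices, form a covering $q\colon Z_k\to Z$ with $\binom{n+1}{k}$ sheets. The barycenter of $F$ is a nowhere zero section of $q^*\xi$. So $q^*w_n(\xi)=0$, and \eqref{eq:projection} gives
\begin{equation}\label{eq:kill}
\tr(z)\cdot w_n(\xi)=0\qquad\text{for all } z\in H^*(Z_k).
\end{equation}

If $n+1$ is not a power of $2$, let $k$ be the largest power of $2$ dividing $n+1$. Then $k\le n$, and $\binom{n+1}{k}$ is odd because $(1+t)^{n+1}=(1+t^k)^{(n+1)/k}$ in $\F_2[t]$. Taking $z=1$ in \eqref{eq:kill} gives $w_n(\xi)=0$.

For any $n\ge2$ we may take $k=2$. Let $z\in H^1(Z_2)$ be the class of the double cover of edges by oriented edges. By \eqref{eq:kill} it suffices to show that $\tr(z)=w_1(\xi)$. Consider a loop in $Z$, and number the vertices of $\Delta$ at its base point. Transport along the loop permutes them by some permutation $\sigma$. The loop has one lift to $Z_2$ for each pair $i<j$, and this lift carries the oriented edge $(i,j)$ to $(\sigma(i),\sigma(j))$. Orienting the edges at the base point from the smaller number to the larger, we see that the value of $\tr(z)$ on the loop is the number of inversions of $\sigma$ modulo $2$. On the other hand, an ordering of the vertices orients the fiber, and the loop reverses this orientation exactly when $\sigma$ is odd. So $\tr(z)$ and $w_1(\xi)$ agree on all loops, and hence are equal.
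\end{proof}

\section{Proof of Theorem \ref{th:main}}

Write $w_j=w_j(\gamma)\in H^j(G)$. Put $\oo=w_n$ if $n+1$ is not a power of $2$, and $\oo=w_1w_n$ otherwise.

\subsection{}
Suppose that $\mu_1,\dots,\mu_m$ is a counterexample. By Lemma~\ref{lem:deep}, every $V\in G$ contains a function that is light for some $\mu_i$. So the $2m$ open sets $Y_i,Z_i$ that Lemma~\ref{lem:YZ} assigns to the measures $\mu_i$ cover $G$. The class $w_n$ vanishes on each $Y_i$, and by Lemma~\ref{lem:transfer} the class $\oo$ vanishes on each $Z_i$. These classes therefore lift to $H^*(G,Y_i)$ and $H^*(G,Z_i)$ respectively. The product of all $2m$ lifts lies in $H^*(G,G)=0$. Hence
\begin{equation}\label{eq:zero}
(w_n\oo)^m=0 .
\end{equation}

\subsection{}\label{sec:flag}
We show that \eqref{eq:zero} is false. Let $P$ be the manifold of ordered $n$-tuples $(\ell_1,\dots,\ell_n)$ of pairwise orthogonal lines through $0$ in $A$, and let $t_i=w_1(\ell_i)\in H^1(P)$. Choosing the lines in turn presents $P$ as a tower of projective bundles, the $i$-th with fiber $\R\mathrm P^{N+1-i}$. By the Leray--Hirsch theorem \cite[Thm.\,4D.1]{Hat02}, the monomials
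\[
t_1^{a_1}\cdots t_n^{a_n},\qquad 0\le a_i\le N+1-i,
\]
form a basis of $H^*(P)$. In particular, a nonzero polynomial of degree at most $N+1-n$ in each $t_i$ is a nonzero class.

The map $P\to G$ that takes the span of the lines pulls $\gamma$ back to $\ell_1\oplus\dots\oplus\ell_n$. So it pulls $(w_n\oo)^m$ back to
\[
(t_1\cdots t_n)^{2m}\qquad\text{or}\qquad(t_1+\dots+t_n)^m(t_1\cdots t_n)^{2m},
\]
in the first and second case of the theorem respectively. These are nonzero polynomials, of degree $2m$ and $3m$ in each variable. The hypothesis on $N$ says exactly that this degree is at most $N+1-n$. Thus $(w_n\oo)^m\ne0$, which contradicts \eqref{eq:zero}. \qed

\section{Concluding remarks}

The same argument explains the dimension in Theorem~\ref{th:ctt}. If lightness is defined with $\frac1{n+1}$ in place of $2\theta$, then \eqref{eq:cover} rules out light simplices. The sets $Z_i$ are then empty, and one only needs $w_n^m\neq0$, which holds for $N\ge m+n-1$ by Section~\ref{sec:flag}.

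For $n=2$, $m=1$ and $N=3$, Theorem~\ref{th:main} gives the depth $\frac25$. This value was obtained in \cite{BMN10}, and Bukh and Nivasch \cite{BN12} showed that it cannot be increased. We make no claim of optimality for $n\ge3$.

More generally, take $m=1$ and $N=n+1\geq3$ not a power of $2$. Then every measure on $\R^N$ has a line such that each closed half-space containing the line has measure at least $\frac{2}{2N-1}$. This improves the bound $\frac1N+\frac1{3N^3}$ of \cite{MP18} in those dimensions. When $N$ is a power of $2$, Theorem~\ref{th:main}, like the main theorem of \cite{BKM18}, does not contain the result of \cite{MP18}.

\end{document}
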